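\documentclass[reqno,10pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{conjecture}[subsubsection]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BF}{\mathbb F}
\newcommand{\BG}{\mathbb G}
\newcommand{\BA}{\mathbb A}
\newcommand{\CG}{\mathcal G}
\newcommand{\CC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\CO}{\mathcal O}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CS}{\mathcal S}
\newcommand{\sL}{\mathscr L}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fM}{\mathfrak M}
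\newcommand{\RM}{\mathrm M}
\newcommand{\RP}{\mathrm P}
\newcommand{\RG}{\mathrm G}
\newcommand{\sD}{\mathsf D}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\und}{\underline}
\newcommand{\wt}{\widetilde}
\newcommand{\br}{\breve}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\setcounter{tocdepth}{1}

\title[Vertical divisors and integral models]{Vertical divisors and integral models for Shimura varieties with $\Gamma_1(p)$-type level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pappas and Rapoport conjectured that Shimura varieties with $\Gamma_1(p)$-type level have integral models governed by a root stack over the local model. They proved this for Iwahori subgroups in the PEL case, under a splitting condition. We give a short proof of their theorem, in which the splitting condition is not needed. The proof replaces isomorphisms of torsors by equalities of divisors, and checks these on the weights of the lattice chain. We also shorten the proof of their divisor theorem.
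\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Consider a Shimura variety $\Sh_0$ whose level at $p$ is a parahoric subgroup $K_0=\CG(\BZ_p)$. The singularities of its integral model $\CS$ are read off from the local model $\RM=\RM_{\CG,\mu}$, by means of a smooth morphism $\varphi\colon\CS\to[\CG\backslash\RM]$. Let $T=T_\CG$ be the torus over $\BZ_p$ whose reduction is the largest torus quotient of $\CG\otimes\BF_p$. Put $\Gamma=T(\BF_p)$ and $K_1=\ker(K_0\to\Gamma)$. Passing to level $K_1$ gives an \'etale $\Gamma$-cover
\[
\pi\colon\Sh_1\longrightarrow\Sh_0 .
\]
The group $\Gamma$ is also the kernel of the Lang isogeny $L\colon T\to T$, the lift of $t\mapsto\mathrm{Fr}(t)t^{-1}$. Pappas and Rapoport \cite{PR} predict that, locally on $\CS$, the cover $\pi$ is a pull-back of $L$, along a map whose zeros and poles are dictated by $\RM$.

\subsection{}
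The modular curve with $\Gamma_0(p)$-level shows what to expect. Here $T=\BG_m^2$, and $L$ raises to the power $p-1$. The kernels of the two universal $p$-isogenies have Oort--Tate equations $X^p=\delta_1X$ and $X^p=\delta_2X$. The functions $\delta_1,\delta_2$ play two roles. Adjoining their $(p-1)$-st roots gives $\Sh_1$. At the same time, up to units, they are the differentials of the two isogenies, and therefore come from equations for the two components of the special fiber of $\RM$. Our proof follows this pattern closely.

\subsection{}
In general, the components $Z_\lambda$ of the geometric special fiber of $\RM$ are labeled by certain conjugates $\lambda$ of $\mu$. A character $\chi\in X^*(T)$ determines the Weil divisor
\begin{equation}\label{eq:D}
D_\chi=\sum_{Z_\lambda}e\,\langle\lambda,\chi\rangle\,Z_\lambda ,
\end{equation}
where $e$ is the ramification index of the local reflex field $E$; see \S\ref{ss:LM}. The following is the divisor theorem \cite[Thm.~2.3.1]{PR}.

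\begin{theorem}\label{thm:div}
Assume that $G=\CG\otimes\BQ_p$ is split by a tame extension and that $p\nmid|\pi_1(G_{\rm der})|$. Then $\RM$ carries a $\CG$-equivariant $T$-torsor $\RP_{\CG,\mu}$, with an equivariant section $s_{\CG,\mu}$ on the generic fiber, such that for every $\chi$ the section of the line bundle obtained by push-out along $\chi$ has divisor $D_\chi$. This pair is unique up to unique isomorphism.
\end{theorem}

Our main concern is the next theorem. The two conjectures in it are recalled in \S\ref{ss:conj}.

\begin{theorem}\label{thm:main}
Let $p$ be odd. Consider integral PEL data as in \cite[Ch.~6]{RZ}, and let $\CG$ be the group scheme of similitudes of their self-dual multichain $\sL$. Assume that $\CG\otimes\BF_p$ is connected, that the neutral component $\CG^\circ$ is an Iwahori group scheme, and that its generic fiber is split by a tame extension. Then Conjectures \ref{conj:torsor} and \ref{conj:model} hold for the corresponding cover $\pi$.
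\end{theorem}

This is the main theorem of \cite[Thm.~7.1.7]{PR}, except that we omit their hypothesis (S). That hypothesis asks that $X^*(T)$ have a Galois stable basis made of weights of $\sL$ and possibly the similitude character. A case where it fails is given in \S\ref{ss:example}.

\subsection{}
The argument has three steps.

First, a $T$-torsor with a section on the generic fiber is nothing more than a family of Cartier divisors, additive in $\chi$. Both conjectures thereby reduce to finding, for each $\chi$, a $\chi$-eigenfunction on $\Sh_1$ with a prescribed divisor. Such functions can be multiplied. Hence it suffices to treat any set of \emph{generators} of $X^*(T)$, without regard to the relations among them or to the Galois action. This is why (S) is unnecessary.

Second, the weights $\eta$ of $\sL$ generate $X^*(T)$ and have multiplicity one. It follows by linear algebra that $D_\eta$ is the divisor of the determinant of a transition map in the lattice chain. In particular, we obtain the divisor theorem for our PEL data directly.

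Third, the required eigenfunctions are the coordinates on Raynaud group schemes.

Compared with \cite{PR}, the proof of Theorem \ref{thm:main} dispenses with the construction of the torsor on an affine Grassmannian, with the explicit sections of loop groups of tori, and with the comparison between that torsor and the Hodge bundles. It also needs no case division according to the type of the PEL data or the shape of $\sL$, no co-Lie complexes, and no separate treatment of the similitude character. No result of \cite{PR} is used. We quote only Raynaud's classification and the known structure of $\RM$ and $\CS$ at parahoric level, on which \cite{PR} relies as well.

\subsection{}
The closest earlier work, and our debts to it, are as follows.
\begin{itemize}
\item The conjectures and the divisors $D_\chi$ are due to Pappas and Rapoport \cite{PR}. So are the plan of comparing Raynaud parameters with determinants, and the idea of measuring multiplicities at torus fixed points, which builds on Zhu \cite{Zhu}. The line bundle in \S\ref{ss:tame} is also theirs; what differs there is the proof of equivariance and the calculation of its divisor.
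\item The group schemes of Tate--Oort \cite{TO} and Raynaud \cite{Ray} were used to construct models with $\Gamma_1(p)$-type level by Deligne--Rapoport \cite{DR}, Pappas \cite{Pa}, Harris--Taylor \cite{HT}, Haines--Rapoport \cite{HR} and Shadrach \cite{Sha}; see also Marazza \cite{Mar}.
\item The identity \eqref{eq:delta} was obtained from Lie complexes by Liu \cite{Liu} in the Hilbert--Siegel case, and in \cite[\S7.3]{PR} in general. We use the Fitting ideal of $\omega_H$ instead, as in Fargues's definition of the degree \cite{Fa}. Our last step, which solves for the divisors of the coordinates, is Raynaud's calculation over a discrete valuation ring \cite[\S3.4]{Ray}.
\end{itemize}

\subsection{}
Section \ref{s:div} treats divisors on local models. Its last subsection proves Theorem \ref{thm:div} for all tame groups and is not needed for Theorem \ref{thm:main}. Section \ref{s:SV} carries out the first of the three steps, and Section \ref{s:PEL} the other two.

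\subsection{Notation}
We write $k=\overline\BF_p$, $\sigma$ for its Frobenius, $\br\BZ_p=W(k)$, and $v$ for the valuation with $v(p)=1$. We let $O$ be the ring of integers of a sufficiently large finite unramified extension of $E$; in particular $O$ splits $T$. For an $O_E$-scheme $X$, we put $X_O=X\otimes_{O_E}O$. Characters are written additively.

\section{Divisors on local models}\label{s:div}

\subsection{Vertical divisors}
For a flat $O_E$-scheme $X$, let
\[
\Div(X)=H^0\big(X,\CO_X[1/p]^\times/\CO_X^\times\big)
\]
be the group of Cartier divisors supported on the special fiber. These pull back along any morphism of flat $O_E$-schemes. If $X$ is normal and noetherian, $\Div(X)$ embeds in the group of Weil divisors, so it is torsion free.

A \emph{$T$-divisor} on $X$ is a $\Gal(O/O_E)$-equivariant homomorphism $D\colon X^*(T)\to\Div(X_O)$. It defines a sheaf $\cD$ on the \'etale site of $X$ by
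\[
\cD(U)=\{f\in T(U[1/p])\mid \dv\chi(f)=D_\chi\text{ on }U_O\text{ for all }\chi\}.
\]
If $U$ is an $O$-scheme, then by equivariance it is enough to impose the condition on $U$ itself.

\begin{lemma}\label{lem:pairs}
The sheaf $\cD$ is a $T$-torsor, with the section $1$ over $X[1/p]$. Every $T$-torsor on $X$ with a section over $X[1/p]$ is uniquely isomorphic to $(\cD,1)$ for a unique $T$-divisor $D$. This correspondence commutes with pull-back.
\end{lemma}

\begin{proof}
Local equations of $D_\chi$, for $\chi$ in a basis of $X^*(T)$, give local sections of $\cD$ on $X_O$. Two sections over $U$ differ by a unique element of $T(U)$. Conversely, given $(P,s)$, write a local section $b$ of $P$ as $f\cdot s$. The divisors $\dv\chi(f)$ do not depend on $b$, and so define $D$. Then $b\mapsto f$ is an isomorphism $(P,s)\simeq(\cD,1)$. An isomorphism of pairs is determined on $X[1/p]$, hence is unique by flatness.
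\end{proof}

\subsection{Local models}\label{ss:LM}
Let $G$ and $\CG$ be as in Theorem \ref{thm:div}, with $\CG$ parahoric and $\mu$ minuscule. Choose a maximal $\br\BQ_p$-split torus $C_s\subset G$, defined over $\BQ_p$, whose apartment contains the facet of $\CG$. Its centralizer $C$ is a maximal torus. The torus $C_s$ extends to a split torus $\CC_s\subset\CG_{\br\BZ_p}$ whose reduction is a maximal torus of $\CG_k$. Thus any $\chi\in X^*(T)=X^*(\CG_k)$ restricts to a character of $\CC_s$. In the Iwahori case this identifies $X^*(T)$ with $X^*(\CC_s)$.

For $\lambda\in X_*(C)$, the number $\langle\lambda,\chi\rangle$ is the value of $\chi$ on the inertia average of $\lambda$, which lies in $X_*(C_s)_\BQ$. Equivalently, if $\psi$ is a character of $C$ defined over $\br\BQ_p$, then
\begin{equation}\label{eq:pairing}
\psi|_{C_s}=n\chi\quad\Longrightarrow\quad\langle\lambda,\psi\rangle=n\langle\lambda,\chi\rangle .
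\end{equation}

Let $\Omega\subset X_*(C)$ be the set of conjugates of $\mu$ which are dominant for some Borel subgroup containing $C$ and defined over $\br\BQ_p$. The generic fiber of $\RM$ is the flag variety of $\mu$, and $\lambda\in\Omega$ defines a $C$-fixed point on it. By properness, this extends to a point
\[
z_\lambda\in\RM(O'),
\]
where $O'\supset O$ is the ring of integers of a large finite extension $K'$ of $\br\BQ_p$. We use the following facts from \cite[Thms.~9.1, 9.3 and \S9.2]{PZ}; for the second see also Remark \ref{rem:sp}.
\begin{itemize}
\item[(M1)] $\RM$ is normal, flat and projective over $O_E$. Its geometric special fiber is reduced. Its components are the closures $Z_\lambda$ of the $\CG_k$-orbits of the translations $t_\lambda$, $\lambda\in\Omega$, in the affine flag variety.
\item[(M2)] The reduction of $z_\lambda$ is $t_\lambda$.
\end{itemize}
We take $O$ so large that the $Z_\lambda$ are defined over its residue field. Then \eqref{eq:D}, in which each component is counted once, is a Weil divisor on $\RM_O$.

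\begin{lemma}\label{lem:test}
If a Cartier divisor supported on the special fiber has local equation $f$ at $t_\lambda$, then its multiplicity along $Z_\lambda$ is $e\cdot v(f(z_\lambda))$.
\end{lemma}

\begin{proof}
The orbit of $t_\lambda$ is dense in $Z_\lambda$, so $t_\lambda$ lies on no other component. Since the special fiber is reduced, $Z_\lambda$ is cut out near $t_\lambda$ by a uniformizer $\varpi_E$. By normality, $f$ is a unit times $\varpi_E^m$, where $m$ is the multiplicity. Now evaluate at $z_\lambda$.
\end{proof}

\begin{lemma}\label{lem:Cartier}
Suppose that $D_\chi$ is Cartier for all $\chi$ in a set of generators of $X^*(T)$. Then \eqref{eq:D} is a $T$-divisor and the conclusion of Theorem \ref{thm:div} holds, with
\[
(\RP_{\CG,\mu}^{(-1)},s_{\CG,\mu})=(\cD,1).
\]
Here the superscript means that the action of $T$ is inverted.
\end{lemma}

\begin{proof}
By additivity all $D_\chi$ are Cartier. An element $\gamma\in\Gal(\overline\BQ_p/E)$ preserves the pairing and sends $z_\lambda$ to $z_{\gamma\lambda}$, hence $Z_\lambda$ to $Z_{\gamma\lambda}$. So $D$ is a $T$-divisor. Each $Z_\lambda$ is stable under $\CG_k$, so the pull-backs of $D$ to $\CG\times\RM$ under the action and the projection agree. By Lemma \ref{lem:pairs}, the pair $(\cD,1)$ has a unique equivariant structure; the cocycle condition follows from uniqueness. Relative to a local section $f$ of $\cD$, the section $1$ has coordinate $f^{-1}$. Its divisors are therefore $-D_\chi$, and become $D_\chi$ when the action is inverted. Uniqueness of the pair is again Lemma \ref{lem:pairs}.
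\end{proof}

\subsection{The divisor theorem for tame groups}\label{ss:tame}
We work over $\br\BZ_p$ and recall the construction of $\RM$ from \cite[\S\S4, 6, 7]{PZ}. There are smooth affine group schemes $\und\CC_s\subset\und\CC\subset\und\CG$ over $\br\BZ_p[u]$, with connected fibers, which at $u=p$ give $\CC_s$, the connected N\'eron model of $C$, and $\CG$. The first is a constant split torus. The second is the neutral component of the Galois invariants in $\Res_{\br\BZ_p[u^{1/n}]/\br\BZ_p[u]}C'$, where $C'$ is the split form of $C$ and $n$ is the degree of a tame splitting field. Over $k[[u]]$ and over $\br\BQ_p[[u]]$, the third becomes a parahoric group scheme, for the same facet in identified apartments. Hence the two fibers of $\CG_0=\und\CG|_{u=0}$ have maximal torus $\CC_s$ and the same Weyl group.

The local model is a closed subscheme of the base change of $\Gr_{\und\CG}$, which classifies $\und\CG$-torsors on the $u$-line with a section away from $u=p$. The generic point of $z_\lambda$ is the image of $\lambda(u-p)\in\Gr_{\und\CC}(K')$, and $\Gr_{\und\CC}$ is ind-projective \cite[Prop.~6.5]{PZ}.

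\begin{proof}[Proof of Theorem \ref{thm:div}]
Let $\chi\in X^*(T)$. Its restriction to $\CC_s$ is Weyl invariant, so it extends to a character $\chi_0$ of $\CG_0[1/p]$. As $\CG_0$ is smooth with connected special fiber, $\chi_0$ is a power of $p$ times a unit on $\CG_0$. Since $\chi_0(1)=1$, it is a character of $\CG_0$.

Restrict the universal torsor over $\RM$ to $u=0$ and push out along $\chi_0$. This gives a line bundle on $\RM$. It is trivialized on the generic fiber, because there $u=0$ and $u=p$ are disjoint. We claim that the resulting Cartier divisor is $-D_\chi$. Being Cartier descends from $O_{\br E}$ to $O$, so by Lemma \ref{lem:Cartier} this suffices.

Extend $\chi|_{\CC_s}$ to a character of $C'$ and compose with the norm from $\br\BZ_p[u^{1/n}]$. We get $\psi\colon\und\CC\to\BG_m$ with restriction $n\chi$ to $\und\CC_s$. At $u=0$ it agrees with $n\chi_0$, since a character of a connected group is determined on a maximal torus. By properness, $z_\lambda$ comes from $\Gr_{\und\CC}(O')$. Pushing out along $\psi$ gives a line bundle on $\Spec O'[u]$, necessarily trivial, with a section which is invertible away from $u=p$. In a basis, this section is a unit of $O'$ times $(u-p)^{-m}$. Over $K'$ we read off $m=\langle\lambda,\psi\rangle=n\langle\lambda,\chi\rangle$. Setting $u=0$, we see that a local equation $f$ of our divisor satisfies $n\,v(f(z_\lambda))=-m$. The claim follows from Lemma \ref{lem:test}.
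\end{proof}

\begin{remark}\label{rem:sp}
The same calculation gives (M2). The reduction of $z_\lambda$ is some $t_\nu$, with $\nu$ in the inertia coinvariants $X_*(C)_I=\Gr_{\und\CC}(k)$. We can form $\psi$ for any character of $\CC_s$, and reducing $(u-p)^{-m}$ gives $\langle\nu,\psi\rangle=\langle\lambda,\psi\rangle$. So $\nu-\lambda$ is torsion in $X_*(C)_I$. By (M1) it lies in the translation lattice of the affine Weyl group, hence it vanishes.
\end{remark}

\section{Shimura varieties}\label{s:SV}

\subsection{The conjectures}\label{ss:conj}
Let $\RG$ be the group of the Shimura datum, and let $K^p\subset\RG(\BA_f^p)$ be sufficiently small. Suppose given normal flat models $\CS$ of $\Sh_0$, of finite type over $O_E$, with morphisms $\varphi\colon\CS\to\fM=[\CG\backslash\RM]$. As $K^p$ varies, they are to form a tower with an action of $\RG(\BA_f^p)$. Suppose also that the $D_\chi$ are Cartier.

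We write the Hecke action of $\Gamma$ on $\Sh_1$ on the right, and make it a left action in the usual way, $\gamma\cdot z=z\gamma^{-1}$. Let $Q$ be the $T$-torsor on $\Sh_0$ obtained by pushing out $\pi$ along $\Gamma\subset T$. As $L$ kills $\Gamma$, the torsor $L_*Q$ has a canonical section $a$.

\begin{conjecture}[{\cite[Conj.~6.2.2]{PR}}]\label{conj:torsor}
The torsor $Q$ extends to a $T$-torsor $P$ on $\CS$ such that $(L_*P,a)\simeq\varphi^*(\RP^{(-1)}_{\CG,\mu},s_{\CG,\mu})$.
\end{conjecture}

Let $S\subset X^*(T)$ be a finitely generated saturated semigroup which generates $X^*(T)$, is stable under $\Gal(O/O_E)$, and satisfies $\langle\lambda,S\rangle\ge0$ for all $\lambda\in\Omega$. Then $\Spec O[S]$ descends to a normal toric embedding $T\subset Y$ over $O_E$. Let $\wt Y\to Y$ be the normalization of $Y$ in $L\colon T\to T$. This morphism is finite, the action of $T$ extends to $\wt Y$, and $\Gamma\backslash\wt Y=Y$.

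For $\chi\in S$ the divisor $D_\chi$ is effective. So each $f\in\cD(U)$ extends to a morphism $U\to Y$. This defines an equivariant map $\cD\to Y$, and thus the divisor map $\fM\to[T\backslash Y]$ of \cite{PR}. Their root stack is
\[
\fM^{\sqrt S}=\fM\times_{[T\backslash Y]}[T\backslash\wt Y].
\]

\begin{conjecture}[{\cite[Conj.~6.1.4]{PR}}]\label{conj:model}
For each such $S$, there is a model $\CS_1$ of $\Sh_1$ over $O_E$ such that:
\begin{itemize}
\item[(i)] $\pi$ extends to $\CS_1\to\CS$;
\item[(ii)] the action of $\Gamma$ extends to $\CS_1$, with quotient scheme $\CS$;
\item[(iii)] as $K^p$ varies, the action of $\RG(\BA_f^p)$ extends, compatibly with {\rm(i)} and {\rm(ii)};
\item[(iv)] $\varphi$ lifts to a morphism $\CS_1\to\fM^{\sqrt S}$ inducing $[\Gamma\backslash\CS_1]\simeq\CS\times_\fM\fM^{\sqrt S}$.
\end{itemize}
\end{conjecture}

\subsection{A criterion}
By Lemma \ref{lem:pairs}, the pair $\varphi^*(\cD,1)$ corresponds to a $T$-divisor on $\CS$. We keep the letters $D$ and $\cD$ for these pull-backs. Since $L^*$ is bijective on $X^*(T)_\BQ$, there is a unique homomorphism
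\[
D'\colon X^*(T)\longrightarrow\Div(\CS_O)_\BQ\qquad\text{with}\qquad D'_{L^*\chi}=D_\chi .
\]
For $U$ \'etale over $\CS$, put $U_1=U\times_\CS\Sh_1$. If $U\subset\CS_O$ is open, a \emph{$\chi$-eigenunit} over $U$ is a unit $x$ on $U_1$ with $x(z\gamma)=\chi(\gamma)x(z)$ for all $\gamma\in\Gamma$. Then $x^{|\Gamma|}$ is a unit on $U[1/p]$, and we put
\[
\dv x=|\Gamma|^{-1}\dv\big(x^{|\Gamma|}\big)\in\Div(U)_\BQ .
\]

\begin{definition}
A character $\chi$ is \emph{good} if, Zariski locally on $\CS_O$, there is a $\chi$-eigenunit with divisor $D'_\chi$.
\end{definition}

\begin{proposition}\label{prop:crit}
Suppose that the good characters generate $X^*(T)$, and that $D$ is compatible with change of $K^p$ and with the action of $\RG(\BA_f^p)$. Then Conjectures \ref{conj:torsor} and \ref{conj:model} hold.
\end{proposition}

\begin{proof}
If $x\colon U_1\to T$ satisfies $x(z\gamma)=\gamma x(z)$, then $L\circ x$ descends to an element $Lx$ of $T(U[1/p])$. Define a sheaf on the \'etale site of $\CS$ by
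\[
P(U)=\{x\colon U_1\to T\mid x(z\gamma)=\gamma x(z)\text{ for all }\gamma,\ \ Lx\in\cD(U)\}.
\]
The good characters form a group, so every character is good. Eigenunits for a basis of $X^*(T)$ give, locally on $\CS_O$, an equivariant $x$ with $\dv\chi(x)=D'_\chi$ for all $\chi$. Then $\dv\chi(Lx)=D'_{L^*\chi}=D_\chi$, so $x$ is a section of $P$. Two sections differ by some $t\in T(U[1/p])$ with $\dv(L^*\chi)(t)=0$ for all $\chi$. As $L^*$ has finite cokernel and $\Div(U_O)$ is torsion free, $t\in T(U)$. Hence $P$ is a $T$-torsor, and $x\mapsto Lx$ identifies $L_*P=\Gamma\backslash P$ with $\cD$.

A local section $z$ of $\pi$ determines the section $x_z$ of $P$ with $x_z(z)=1$. We have $x_{\gamma\cdot z}=\gamma x_z$ and $Lx_z=1$. So $z\mapsto x_z$ identifies $Q$ with $P[1/p]$, and $a$ with $1$. In view of Lemma \ref{lem:Cartier}, this is Conjecture \ref{conj:torsor}.

Now map $P$ to $Y$ through $\cD$, and set
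\[
\CS_1=T\backslash(P\times_Y\wt Y),
\]
where $T$ acts diagonally. Let $\Gamma$ act on $\CS_1$ through the factor $P$. A section $x\in P(U)$ identifies $\CS_1|_U$ with $U\times_{Lx,Y}\wt Y$, on which $\gamma$ acts by $\gamma^{-1}$ in the second factor. So $\CS_1$ is a finite $\CS$-scheme. Its quotient by $\Gamma$ is $\CS$, since $|\Gamma|$ is prime to $p$ and taking invariants therefore commutes with base change. The map $z\mapsto(x_z,1)$ from $\Sh_1$ to $\CS_1[1/p]$ is a map of $\Gamma$-torsors, hence an isomorphism. This proves (i) and (ii). The construction involves only $\pi$ and $D$, which gives (iii), also in the limit over $K^p$. Finally, (iv) follows from
\[
\CS\times_\fM\fM^{\sqrt S}=[T\backslash\cD]\times_{[T\backslash Y]}[T\backslash\wt Y]
=[T\backslash(\cD\times_Y\wt Y)]=[(\Gamma\times T)\backslash(P\times_Y\wt Y)]=[\Gamma\backslash\CS_1],
\]
where, in the third term, $T$ acts on $\cD$ through $L$.
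\end{proof}

\section{PEL type Shimura varieties}\label{s:PEL}

\subsection{PEL data and moduli}
We place ourselves in the situation of Theorem \ref{thm:main}. At $p$ we have a semisimple $\BQ_p$-algebra $B$ with involution, a stable maximal order $O_B$, a $B$-module $V$ with a compatible symplectic form, and a self-dual multichain $\sL$ of $O_B$-lattices in $V$. The group scheme $\CG$ is smooth, and by its definition it acts faithfully on the family of lattices $\Lambda\in\sL$, also after any base change. If $\fA\subset\End_B(V)$ is the order stabilizing every $\Lambda$, and $\dagger$ is the adjoint involution, then
\[
\CG(\br\BZ_p)=\{g\in\fA\otimes\br\BZ_p\mid g^\dagger g\in\br\BZ_p^\times\}.
\]

Sections \ref{s:div} and \ref{s:SV} are applied to the neutral components of $\CG$ and of the similitude group over $\BQ$. The fundamental group of the derived group is a $2$-group, so \S\ref{ss:LM} is available. The similitude character pairs to $1$ with every $\lambda\in\Omega$, so semigroups $S$ as in \S\ref{ss:conj} exist.

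The model $\CS$ is the normalization of the closure of $\Sh_0$ in the moduli scheme of \cite[Ch.~6]{RZ}. The local model diagram of \cite[Ch.~3]{RZ} and \cite[\S8.2]{PZ} gives the following description of level $K_0$.
\begin{itemize}
\item[(P1)] $\CS$ carries an $\sL$-set of abelian schemes $A_\Lambda$, up to prime-to-$p$ isogeny, compatible with change of $K^p$ and with prime-to-$p$ Hecke operators. On $\Sh_0$, the Tate module $T_pA_\Lambda$ is the local system attached to the $K_0$-module $\Lambda$.
\item[(P2)] Through its equivariant map to the naive local model, $\RM$ carries locally free $O_B$-linear quotients $\CQ_\Lambda$ of $\Lambda\otimes\CO_\RM$, functorial in $\Lambda$. Each $\lambda\in\Omega$ has weights $0$ and $1$ on $V_{K'}=V_0\oplus V_1$, and at the generic point of $z_\lambda$ the quotient is $V_{K'}/V_0$.
\item[(P3)] There are $O_B$-linear isomorphisms $\Lie A_\Lambda\simeq\varphi^*\CQ_\Lambda$, functorial in $\Lambda$.
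\end{itemize}

\subsection{The weights of the lattice chain}
Write $O_B=\prod_j\mathrm{Mat}_{n_j}(O_{\sD_j})$, where $\sD_j$ is a division algebra with prime element $\Pi_j$ and residue field $\kappa_j$. Let $\epsilon_j$ be the first diagonal idempotent of the $j$-th factor. The lattices $\epsilon_j\Lambda$ form a chain of $O_{\sD_j}$-lattices
\[
\cdots\subsetneq N_{j,i-1}\subsetneq N_{j,i}\subsetneq\cdots,\qquad\Pi_jN_{j,i}=N_{j,i-r_j}.
\]
Put $W_{j,i}=N_{j,i}/N_{j,i-1}$. For an embedding $\tau\colon\kappa_j\to k$, put $W_{j,i,\tau}=W_{j,i}\otimes_{\kappa_j,\tau}k$.

\begin{lemma}\label{lem:weights}
\leavevmode
\begin{itemize}
\item[(a)] Each $W_{j,i,\tau}$ is a line, so $\CG_k$ acts on it by a character $\eta_{j,i,\tau}\in X^*(T)$.
\item[(b)] The characters $\eta_{j,i,\tau}$ with $0\le i<r_j$ are pairwise distinct.
\item[(c)] The characters $\eta_{j,i,\tau}$ generate $X^*(T)$.
\end{itemize}
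\end{lemma}

\begin{proof}
A basis adapted to the chains shows that
\[
\fA\otimes\br\BZ_p\longrightarrow\bar\fA=\prod_{j,\ 0\le i<r_j,\ \tau}\End_k(W_{j,i,\tau})
\]
is surjective, with topologically nilpotent kernel. The kernel is therefore the Jacobson radical, and $\dagger$ induces a $k$-linear involution of $\bar\fA$. Let $J=\{h\in\bar\fA\mid h^\dagger h=1\}$. Two factors $\mathrm{Mat}_l(k)$ exchanged by $\dagger$ contribute a factor $\GL_l$ to $J$, and a stable one contributes $\mathrm O_l$ or $\mathrm{Sp}_l$.

If $g$ lifts $h\in J$, then $g(g^\dagger g)^{-1/2}$ is a lift of $h$ in $\CG(\br\BZ_p)$; the binomial series converges because $p$ is odd. Hence the image of $\CG(k)$ in $\bar\fA$ is $k^\times J$. Since $\CG_k$ is connected and solvable, so is this image. It is also reductive, hence a torus. In particular $J$ is commutative. This forces $l=1$ in every factor (note that $\mathrm O_2$ is not commutative), which is (a). Now $J$ is a product of groups $\{(b,b^{-1})\}\subset k\times k$ and $\{\pm1\}\subset k$. The coordinates are distinct functions on this product, which gives (b).

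A maximal torus of $\CG_k$ maps isomorphically to $T_k$ and acts faithfully on the family of spaces $\Lambda\otimes k$. Its weights there, which are the $\eta_{j,i,\tau}$, thus generate its character group.
\end{proof}

From now on we fix $j$ and drop it from the notation. We also fix $i$, write $W=W_i$ and $\eta_\tau=\eta_{i,\tau}$, and choose $\Lambda'\subset\Lambda$ in $\sL$ with $\epsilon\Lambda'=N_{i-1}$ and $\epsilon\Lambda=N_i$. Choose a copy of the Witt ring of $\kappa$ in $O_\sD$. For a module $N$ over $O_B\otimes O$ or $O_B\otimes\br\BZ_p$, let $N_\tau$ be the summand of $\epsilon N$ on which this ring acts through the lift of $\tau$. The functor $N\mapsto N_\tau$ is exact.

\begin{proposition}\label{prop:det}
On $\RM_O$, the determinant of $\CQ_{\Lambda',\tau}\to\CQ_{\Lambda,\tau}$ has divisor $D_{\eta_\tau}$.
\end{proposition}

\begin{proof}
The map is invertible on the generic fiber. By Lemma \ref{lem:test}, we must show that its determinant at $z_\lambda$ has valuation $\langle\lambda,\eta_\tau\rangle$. Extend the scalars of $V$ and of the lattices to $\br\BZ_p$. Let $\varpi$ be a uniformizer of the center $F$ of $\sD$, let $e_F$ be the ramification index of $F/\BQ_p$, and let $d$ be the index of $\sD$.

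Conjugation by $\Pi$ induces an automorphism $\theta$ of $\kappa$ of order $d$. Since $\Pi$ commutes with $\CG$, we have $\eta_{i'-r,\tau}=\eta_{i',\tau\theta}$. The weights of $\CC_s$ on $\Lambda_\tau/\varpi\Lambda_\tau$ are the $\eta_{i',\tau}$ with $i-dr<i'\le i$. By Lemma \ref{lem:weights}(b), each of them therefore occurs once.

Let $V^\eta\subset V_\tau$ be the weight space of $\eta_\tau$, and put $\Lambda^\eta=\Lambda\cap V^\eta$. We have just seen that $\Lambda^\eta/\varpi\Lambda^\eta$ is a $k$-line. So $V^\eta$ has dimension $e_F$ over $\br\BQ_p$. Moreover, $\Lambda'_\tau$ arises from $\Lambda_\tau$ by multiplying the summand $\Lambda^\eta$ by $\varpi$ and keeping the other weight spaces unchanged.

At $z_\lambda$, the module $\CQ_\Lambda$ is the image of $\Lambda\otimes O'$ in $V_{K'}/V_0\simeq V_1$, and likewise for $\Lambda'$. This projection respects the weight spaces, since $\lambda$ commutes with $C_s$ and $B$. Up to a unit, our determinant is thus that of $\varpi$ acting on $V^\eta_{K'}\cap V_1$. If $m$ is the dimension of this space, the valuation is $m/e_F$.

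On the other hand, the determinant $\psi$ of the action of $C$ on $V^\eta$ is a character defined over $\br\BQ_p$. It satisfies $\psi|_{C_s}=e_F\eta_\tau$ and $\langle\lambda,\psi\rangle=m$. By \eqref{eq:pairing}, $\langle\lambda,\eta_\tau\rangle=m/e_F$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}
We need the following part of Raynaud's classification \cite[Prop.~1.2.2, Thm.~1.4.1]{Ray}. Let $H$ be a finite locally free $\kappa$-vector space scheme of order $|\kappa|$ over a flat $O$-scheme. Then, on small affine opens $\Spec R$ of the base,
\begin{equation}\label{eq:Ray}
H=\Spec R[X_\tau]_\tau\big/(X_\tau^p-\delta_\tau X_{\sigma\tau})_\tau,\qquad\delta_\tau\in R .
\end{equation}
The zero section is the common zero of the $X_\tau$, and $b\in\kappa^\times$ multiplies $X_\tau$ by the Teichm\"uller lift of $\tau(b)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:weights}(c) and Proposition \ref{prop:det}, the hypothesis of Lemma \ref{lem:Cartier} holds. By (P3), on $\CS_O$ we have
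\begin{equation}\label{eq:Lie}
D_{\eta_\tau}=\dv\det\big((\Lie A_{\Lambda'})_\tau\to(\Lie A_\Lambda)_\tau\big).
\end{equation}
By (P1), it follows that $D$ is compatible with change of $K^p$ and with the Hecke action. In view of Proposition \ref{prop:crit}, it remains to prove that the $\eta_\tau$ are good.

Let $H=\epsilon\ker(A_{\Lambda'}[p^\infty]\to A_\Lambda[p^\infty])$. This is a finite locally free group scheme over $\CS_O$, whose generic fiber is the local system attached to $W$. By flatness it is killed by $\Pi$, and by Lemma \ref{lem:weights}(a) it has order $|\kappa|$. Work on an open $U=\Spec R$ over which it has the form \eqref{eq:Ray}.

The cotangent space of $H$ along the zero section is $\omega_H=\bigoplus_\tau(R/\delta_\tau)X_{\sigma\tau}$. It is also the $\epsilon$-part of the cokernel of $\omega_{A_\Lambda}\to\omega_{A_{\Lambda'}}$, the transpose of the map on Lie algebras. Comparing the Fitting ideals of the $\sigma\tau$-parts and using \eqref{eq:Lie}, we get
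\begin{equation}\label{eq:delta}
\dv\delta_\tau=D_{\eta_{\sigma\tau}} .
\end{equation}

The group $K_1$ acts trivially on $W$. So a nonzero vector of $W$ gives a nowhere vanishing point $y\in H(U_1)$. For $\gamma\in\Gamma$, the point $y(z\gamma)$ is $y(z)$ multiplied by the scalar through which $\gamma$ acts on $W$. Hence the coordinates $x_\tau=X_\tau(y)$ satisfy
\[
x_\tau(z\gamma)=\eta_\tau(\gamma)\,x_\tau(z),\qquad x_\tau^p=\delta_\tau\,x_{\sigma\tau}.
\]
The $\delta_\tau$ are units on $U_1$. So if one $x_\tau$ vanished at a point, all of them would, and so would $y$. Thus $x_\tau$ is an $\eta_\tau$-eigenunit, and \eqref{eq:delta} gives
\[
p\dv x_\tau-\dv x_{\sigma\tau}=D_{\eta_{\sigma\tau}} .
\]

The $\eta_\tau$ are the coordinates of a homomorphism $T_{\BF_p}\to\Res_{\kappa/\BF_p}\BG_m$ defined over $\BF_p$. Therefore $\eta_{\sigma\tau}\circ\mathrm{Fr}=p\eta_\tau$, that is, $L^*\eta_{\sigma\tau}=p\eta_\tau-\eta_{\sigma\tau}$. By the definition of $D'$,
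\[
pD'_{\eta_\tau}-D'_{\eta_{\sigma\tau}}=D_{\eta_{\sigma\tau}} .
\]
So the differences $\Delta_\tau=\dv x_\tau-D'_{\eta_\tau}$ satisfy $\Delta_{\sigma\tau}=p\Delta_\tau$. Going once around the Frobenius orbit gives $\Delta_\tau=|\kappa|\Delta_\tau$ in $\Div(U)_\BQ$. Hence $\Delta_\tau=0$, and $\eta_\tau$ is good.
\end{proof}

\subsection{An example}\label{ss:example}
Take a CM field of degree $2d\ge4$ in which $p$ remains prime, and a hermitian space over it of dimension $2m+1$ which has a self-dual lattice at $p$. Let $\sL$ be a complete self-dual chain. The reductive quotient of $\CG\otimes\BF_p$ is the torus whose group of rational points is
\[
(\BF_{p^{2d}}^\times)^m\times\{b\in\BF_{p^{2d}}^\times\mid b^{p^d+1}\in\BF_p^\times\},
\]
and Theorem \ref{thm:main} applies. This torus has rank $2dm+d+1$, whereas each Galois orbit of weights has $2d$ elements. Condition (S) of \cite{PR} would force the rank to be $0$ or $1$ modulo $2d$, so it fails here.

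\end{document}
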